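# Exact winding numbers and a topological transition of the 4-body limit cycle in Efimov physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has identified the two tetramers that accompany an Efimov trimer with a winding number of the renormalization-group limit cycle. That evidence comes from a truncation in which the tetramers do not decay. Here we prove the identification for three bosons resonant with a sufficiently heavy core, using the untruncated zero-range equations with all trimers and decay channels present. There are exactly two narrow tetramers per trimer, and the 3- and 4-body couplings wind once and twice. When one boson is replaced by a second species, the 4-body winding number drops from two to one at a unique critical point, which can be crossed by changing a mass ratio.

---

Discrete scale invariance is the signature of a renormalization-group (RG) flow that closes on itself. Its best-known realization is the Efimov effect [1], whose geometric tower of trimers corresponds to a limit cycle of the 3-body coupling [2]. This coupling winds once per trimer, as has been derived for general separable regulators [3].

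The 4-body sector is known mainly from numerics. Four identical bosons have two tetramers per trimer [4], and these are resonances because they can decay into an atom and a deeper trimer [5]. For three bosons and an impurity, calculations find one or two tetramers depending on the mass ratio [6–8]. At equal masses they disagree about the second one [7,8].

Horinouchi and Ueda [9] proposed that the number of tetramers is topological. Using the functional RG with a separable pole approximation, they found that the 4-body coupling of identical bosons passes through infinity twice per period. They left open whether a winding number survives when decay makes the coupling complex, and whether a mass-imbalanced system has a transition at which it changes.

We answer both questions for light atoms resonant with a heavy core. To our knowledge, this is also the first analytic derivation of the two-tetramer rule for a three-dimensional Efimov system. We build on the known fact that the 3-body coupling is marginal at a static resonant impurity [10,11]. The recoil of the core turns this marginal flow into a limit cycle with a long period.

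## Winding numbers of the exact limit cycle

Consider three bosons of mass $m$ that interact only with a core of mass $M$, through a zero-range force with infinite scattering length. The trimer energies are $-\kappa^2e^{n\Theta}$, where $n$ is an integer, $\Theta=2\pi/s_0$, and $s_0\simeq 4m/(\sqrt3\pi M)$.

We introduce the RG scale $k$ by setting $E=-k^2$, which amounts to a mass-like regulator, and write $x=\ln(k^2/\kappa^2)$. One period is $|{\rm Re}\,x|\le\Theta/2$, with the trimer at $x=0$. The physical sheet is ${\rm Im}\,x<0$, and real $x$ stands for $E+i0$.

The couplings $g_3$ and $g_4$, defined in the next section, are periodic in $x$. The first is real and the second obeys ${\rm Im}\,g_4\ge0$. For $\beta>0$ we define

$$
\nu_j=\frac1{2\pi}\oint d\arg\frac{g_j-i\beta}{g_j+i\beta},\tag{1}
$$

integrated over one period toward the infrared. For a real coupling, $\nu_j$ counts passages through infinity and is the torus winding number of Ref. [9]. For a complex coupling it counts turns about $i\beta$, and it can change only if the cycle crosses that point. An extension of this kind was anticipated in Ref. [9], following Ref. [12].

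**Theorem 1.** *There is an $\eta>0$ such that, for all sufficiently small $m/M$, the 4-body amplitude has exactly two poles in*

$$
\Omega=\{\,|{\rm Re}\,x|\le\Theta/2,\quad |{\rm Im}\,x|\le\eta\min(1,|x|)\,\}.
$$

*Both have zero angular momentum. As $m/M\to0$ they tend to real points $x_1>x_2$, with $x_1>7.5$ and $x_2>0.75$. For each sufficiently large $\beta$, and $m/M$ small enough,*

$$
(\nu_3,\nu_4)=(1,2).
$$

The region $\Omega$ covers a full period of the real axis, including the trimer threshold. Hence there is no third narrow tetramer, either weakly bound or inside the continuum. The limiting energy ratios satisfy $E_4^{(1)}/E_3>1800$ and $E_4^{(2)}/E_3>2.1$. The second tetramer, which is at best marginal for equal masses, is thus well bound on a heavy core.

## Zero-range theory of the 4-body flow

Let $\varepsilon=m/(m+M)$, and use units in which $\hbar=1$ and the reduced mass is $1/2$. The kinetic energy is $H_0=\sum_i{\bf p}_i^2+2\varepsilon\sum_{i<j}{\bf p}_i\cdot{\bf p}_j$. The Skorniakov–Ter-Martirosian equation [13] for the symmetric amplitude $\xi$ reads

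$$
D\,\xi({\bf p},{\bf q})=\int\frac{d^3p'}{2\pi^2}\,
\frac{\xi({\bf p}',{\bf q})+\xi({\bf p}',{\bf p})}{H_0({\bf p},{\bf q},{\bf p}')+k^2},\tag{2}
$$

where $D^2=k^2+\min_{{\bf p}'}H_0$.

Let $Y$ be the operator given by the first term on the right, multiplied by $D^{-1/2}$ on both sides. Let $P$ exchange $\bf p$ and $\bf q$. Writing $D^{1/2}\xi=(1+P)\zeta$ gives the Faddeev form $\zeta=tP\zeta$, with $t=(1-Y)^{-1}Y$.

At fixed spectator momentum $\bf q$, the operator $t$ is the full 3-body amplitude at energy $-Q^2$. Here $Q^2=k^2+\alpha q^2$ and $\alpha=1-2\varepsilon^2/(1+\varepsilon)$. We show in Methods that

$$
t=\bar t+4a\,\chi\tau\chi^T,\qquad
\tau=\frac{s_0}2\cot\Big(\frac{s_0}2\ln\frac{Q^2}{\kappa^2}\Big),\tag{3}
$$

where $\bar t$, the form factor $\chi$ and the constant $a$ do not depend on $\kappa$. The function $\tau$ contains every trimer pole.

We eliminate $\bar t$ as in the quasiparticle method [14], without approximating it. The atom–trimer amplitude $f({\bf q})$ then obeys

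$$
f=\tau Zf,\qquad Z=4a\,\chi^T(P-\bar t)^{-1}\chi .\tag{4}
$$

We require $f$ to be square integrable at large $q$, which means that no independent 4-body force is present.

To reach the resonances we rotate the contour [15], setting ${\bf q}=ke^{-i\theta}{\bf y}$ with $\theta=\pi/8$. By scale invariance $Z$ is independent of $k$. All the running is in $\tau$, through $\ln(Q^2/\kappa^2)=x+\ell$ with $\ell=\ln(1+\alpha e^{-2i\theta}y^2)$. Since $\partial_x\tau^{-1}=1+s_0^2\tau^{-2}/4$, the 4-body amplitude $X=(\tau^{-1}-Z)^{-1}$ obeys the closed RG equation

$$
\frac{dX}{dx}=-X^2-\frac{s_0^2}4\,(1+XZ)(1+ZX).\tag{5}
$$

We define $g_3=\tau|_{y=0}$ and $g_4=\varphi^TX\varphi$. Here $\varphi({\bf q}/k)$ is any fixed real polynomial times a Gaussian that overlaps both tetramers. For ${\rm Im}\,x<0$ the rotation can be undone. Then $Z$ is real symmetric and ${\rm Im}\,\tau^{-1}<0$, so ${\rm Im}\,g_4>0$.

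As $\varepsilon\to0$, the unrotated equation (4) becomes $(x+T)f=0$ in a suitable basis. The operator $T$ acts on even functions in $L^2(\mathbb R,dp)$:

$$
T=L-2K,\qquad L=\ln(1+p^2),\qquad K(p,p')=\frac1{\sqrt{1+p^2+p'^2}} .\tag{6}
$$

We prove that $T$ has exactly two negative eigenvalues, no positive eigenvalue and no threshold solution. We then show that these facts control the whole cycle at small nonzero $\varepsilon$.

## Topological transition of the 4-body limit cycle

Now take two identical bosons $A$ and a third light atom $B$, all resonant with the core. There are two towers of trimers, $AA$ and $AB$. Let

$$
\Delta=\ln(\kappa_{AA}^2/\kappa_{AB}^2)\ge0
$$

be the mismatch of two neighboring trimers, and measure $x$ from the $AA$ trimer. We take the heavy-core limit at fixed $\Delta$, with $m_A/m_B\to1$. Equation (6) is replaced by

$$
T_\Delta=\begin{pmatrix}L&-\sqrt2K\\-\sqrt2K&L+\Delta-K\end{pmatrix}.\tag{7}
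$$

To count only states below the deeper trimer, we displace the flow to ${\rm Im}\,x=-\eta\min(1,|{\rm Re}\,x|)$ where ${\rm Re}\,x<0$. The coupling $g_4$ tends to zero at both ends of the period, so a short segment closes its trajectory. For $m_A=m_B$ the flow is exactly periodic.

**Theorem 2.** *There is a unique $\Delta_c$, with $1.1<\Delta_c<34$, that has the following property. Fix $\Delta\ne\Delta_c$ and a sufficiently large $\beta$. For a sufficiently heavy core, $\nu_4$ equals the number of narrow tetramers below the $AA$ trimer. This number is $2$ for $\Delta<\Delta_c$ and $1$ for $\Delta>\Delta_c$.*

The mass ratio drives this transition. Suppose the two towers start at a common scale $\Lambda$, so that $\kappa_{ij}^2=\Lambda^2e^{-2\pi n/s_{ij}}$ for the $n$th trimers. Since $s_{ij}\propto\sqrt{m_im_j}/M$ to leading order, the mismatch is $\Delta\simeq\pi n\,(m_A/m_B-1)/s_{AA}$. The winding number therefore jumps at

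$$
\frac{m_A}{m_B}\simeq1+\frac{s_{AA}\Delta_c}{\pi n}.
$$

## Conclusion & outlook

For light bosons on a heavy core, the two-tetramer rule and its topological interpretation hold in the full zero-range theory. Decay moves the limit cycle into the complex plane but leaves its winding number intact. A two-species mixture realizes a transition of the kind proposed in Ref. [9].

Our proof does not give a numerical value for how small $m/M$ must be. It does not cover four identical bosons or the change of the tetramer count near $m/M\approx13$ [6]. Equation (5) holds at any mass ratio for which Eq. (3) applies and $P-\bar t$ is invertible, so it offers a way to follow $\nu_4$ toward that regime.

## Methods

### 3-body sector

The shift $\tilde{\bf p}={\bf p}+\varepsilon{\bf q}/(1+\varepsilon)$ decouples the spectator from $H_0$. Following Ref. [16], put $|\tilde{\bf p}|=Q\sinh u/\sqrt{1-\varepsilon^2}$, so that $D=Q\cosh u$. Normalize $s$-wave functions in $L^2(du)$ and extend them as odd functions of $u$. Then $Y$ is the convolution with

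$$
\frac{1}{2\pi\varepsilon\sqrt{1-\varepsilon^2}}\ln\frac{\cosh u+\varepsilon}{\cosh u-\varepsilon},
\qquad\text{with transform}\qquad
\hat Y(s)=\frac{2\sinh\gamma s}{s\sin2\gamma\,\cosh(\pi s/2)},
$$

where $\gamma=\arcsin\varepsilon$. The exponent $s_0$ solves $\hat Y(s_0)=1$. We set $a=s_0/|\hat Y'(s_0)|$, which tends to $4/\pi^2$, and $\chi=\sin(s_0u)/s_0$.

A particular solution for $t$ is

$$
\bar t(u,u')=G(u-u')-G(u+u'),\qquad
G(u)={\rm p.v.}\!\int\frac{ds}{2\pi}\,\frac{e^{isu}\,\hat Y}{1-\hat Y}.
$$

At large $u$ it approaches $2a\cos(s_0u)\chi(u')$. Adding the homogeneous term in Eq. (3) makes $t$ proportional to $\sin[s_0(u+\ln(Q/\kappa))]$. The phase as a function of $\ln p$ is then independent of $Q$, which is the standard 3-body boundary condition [13]. In higher partial waves $\|Y\|=O(\varepsilon)$, and we include the convergent geometric series for $t$ in $\bar t$.

For small $\varepsilon$, the derivative $G''$ is uniformly bounded in the strip $|{\rm Im}\,u|\le\pi/4$. Hence $|\bar t|\le C|uu'|$ and $|\chi|\le C|u|$. In momentum variables this gives

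$$
|\bar t({\bf p},{\bf p}')|\le C\mu(p)\mu(p'),\qquad|\chi|\le C\mu,\qquad
\mu=\frac{\ln(2+|p/Q|)}{(|Q|+p)^{3/2}},\tag{8}
$$

for $0\le\arg k\le\pi/8$. The higher partial waves obey the same bound because the kernel of $Y$ does.

### 4-body kernel for a heavy core

The rotated contour is equivalent to real momenta with $k=e^{i\theta}$. Define

$$
\langle p\rangle=\sqrt{1+p^2},\qquad W=(\langle p\rangle/\langle q\rangle)^{1/4},\qquad\rho(q)=\max(1,1/q).
$$

**Lemma.** *As $\varepsilon\to0$, $\rho Z\rho$ converges in operator norm to $\rho Z_0\rho$. The operator $Z_0$ acts only on $s$ waves, and for $\theta=0$ the operator $L-Z_0$ on $s$ waves is unitarily equivalent to $T$.*

*Continuity.* Since $PWP=W^{-1}$, we have

$$
W^{-1}(P-\bar t)W^{-1}=P-W^{-1}\bar tW^{-1}.
$$

The function $\rho(p)W^{-1}\mu$ is square integrable in $\bf p$, uniformly in $\bf q$. Dominated convergence in the variable ${\bf p}/|Q|$ then shows that $W^{-1}\chi$ and $W^{-1}\bar tW^{-1}$ converge in norm. The latter also converges with factors $\rho(p)$ on either side.

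*Invertibility at $\varepsilon=0$.* Here $\bar t$ acts only on $s$ waves, so $(\bar tP)^2=0$ unless both momenta are in the $s$ wave. In that sector the reduced wave function $r_1r_2r_3\Psi$ solves the free equation in the octant $r_i>0$, with Neumann conditions on the faces.

The amplitude $pq\,\xi$ is the double sine transform of the values on a face. The operator $\Gamma=D^{1/2}(1-Y-PYP)D^{1/2}$ maps these values to normal derivatives. Its inverse is therefore the Neumann Green function restricted to the faces, which in the cosine basis is

$$
\Gamma^{-1}=D^{-1}+N+PNP,\qquad N(p,p')=\frac{2/\pi}{p^2+p'^2+q^2+k^2}.
$$

This inverse gives solutions that are bounded at the edges. That is the branch selected by $\bar t$, which is bounded as $u\to\infty$.

Put $v=(\langle p\rangle\langle q\rangle)^{1/4}$. Then $vD^{-1}v$ is bounded, and the Hilbert–Schmidt norm of $vNv$ in $p$ is bounded uniformly in $q$. The change from sines to cosines is a Hilbert transform in each variable, which is bounded on $L^2(\langle p\rangle^{\pm1/2}dp)$ [17]. Hence $v\Gamma^{-1}v$ is bounded.

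Let $\omega=\max(W,W^{-1})$. Since $v$ is comparable to $D^{1/2}/\omega$, the operator $(1-Y-PYP)^{-1}$ maps $\omega^{-1}L^2$ into $\omega L^2$. The kernel of $Y$ decays as $e^{-|u-u'|}$ and vanishes linearly at $u=0$. By Schur's test, $\omega YW^{-1}$ and its transpose are bounded. For any $b\in WL^2$, the function

$$
\zeta=b+Y\big[Pb+(1-Y-PYP)^{-1}(1+P)YPb\big]
$$

therefore lies in $WL^2$, and substitution shows that $\zeta-\bar tP\zeta=b$. Thus $P-W^{-1}\bar tW^{-1}$ is onto. It equals its own transpose, so it is invertible. By continuity it stays invertible for small $\varepsilon$, and $Z\to Z_0$ in norm.

*The factors $\rho$.* Insert

$$
(P-\bar t)^{-1}=P+P\big[\bar t+\bar t(P-\bar t)^{-1}\bar t\big]P
$$

into $Z$. In the second term, moving $\rho(q)$ through $P$ turns it into $\rho(p)$, which was treated above. In the first term, $\rho$ matters only where one of the two momenta is below 1. There Eq. (8) gives a square-integrable majorant for the kernel.

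*The limit.* For given $f$, the function $(1-\bar tP)^{-1}\chi f$ behaves as $uf+Z_0f/2$ at large $u$. Now $u/D$ is the sine transform of the Macdonald function ${\rm K}_0(Qr)$. The solution therefore has a line source $F(r)$ on each edge of the octant, where $F$ has sine transform $qf$.

Reflect the octant to fill $\mathbb R^3$, and first take $k=1$. At a small distance $r_\perp$ from one axis, the source on that axis contributes $-[\ln(r_\perp/2)+\gamma_E+L/2]F$, with $L$ acting in the cosine basis. Each of the other two axes contributes

$$
\frac12\int_{\mathbb R}dr'\,\frac{e^{-R}}{R}F(r')=\frac12KF,\qquad R=\sqrt{r^2+r'^2}.
$$

Comparing regular parts gives $L_{\sin}-Z_0=L_{\cos}-2K$, which proves the lemma. Off the diagonal, the kernel of $L$ on the line is $-e^{-|r-r'|}/|r-r'|$. On the half-line we thus obtain

$$
Z_0(r,r')=\frac{4e^{-kR}}R+\frac{2e^{-k(r+r')}}{r+r'} .\tag{9}
$$

### Number of tetramers

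Put $w=p^2/(1+p^2)$, $c_n=\binom{2n}n4^{-n}$ and $e_n=w^n/\sqrt{1+p^2}$. The binomial series gives

$$
K=\sum_{n\ge0}c_n|e_n\rangle\langle e_n|,\qquad L=-\ln(1-w).
$$

The essential spectrum of $T$ is $[0,\infty)$.

*At least two.* Take the trial functions $(1+p^2)^{-1/2}$ and $(1+p^2)^{-3/2}$. Their overlaps with $e_n$ are $\pi c_n$ and $\pi c_n/(2n+2)$. After division by $\pi$, the overlap matrix and the matrix of $T$ are

$$
\begin{pmatrix}1&\frac12\\ \frac12&\frac38\end{pmatrix},\qquad
\begin{pmatrix}2\ln2-2\pi\sigma_0&\ln2-\frac12-\pi\sigma_1\\ \ln2-\frac12-\pi\sigma_1&\frac34\ln2-\frac7{16}-\frac\pi2\sigma_2\end{pmatrix}.
$$

Here $\sigma_j=\sum_nc_n^3/(n+1)^j$ equals $1.3932$, $1.1023$ and $1.0410$ for $j=0,1,2$. The generalized eigenvalues are $-7.58$ and $-0.79$. By the min–max principle, $T$ has eigenvalues $-x_1<-7.5$ and $-x_2<-0.75$. The lowest is simple because the kernel $K$ is positive.

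*At most two.* We compare $K$ with an operator that can be diagonalized by the commutator method for weighted Hankel matrices [18]. Set $p=\sinh u$, pass to $L^2(0,\infty;du)$, and write $h_j=\tanh^ju/\sqrt{\cosh u}$. Then $K=2\sum_nc_n|h_{2n}\rangle\langle h_{2n}|$.

Define $d_n$ by

$$
\frac{d_{n+1}}{d_n}=\frac{(n+1)^2+\frac18}{(n+1)(n+\frac32)},\qquad \frac{d_n}{c_{n+1}}\to1 .
$$

The ratio $d_n/c_{n+1}$ is nonincreasing, because $(j^2+\frac18)(j+1)\le j(j+\frac12)^2$ for $j\ge1$. Hence $d_n\ge c_{n+1}$, and

$$
K-|e_0\rangle\langle e_0|\le\sqrt w\,J\sqrt w,\qquad J=2\sum_nd_n|h_{2n+1}\rangle\langle h_{2n+1}|.
$$

Let $S^2=-\partial_u^2+\frac34{\rm sech}^2u$, with a Dirichlet condition at $u=0$. Up to a multiple of $h_j$,

$$
S^2h_j=-j(j-1)h_{j-2}-\big[(j+1)^2+\tfrac12\big]h_{j+2}.
$$

The recursion for $d_n$ is exactly the condition that $J$ commute with $S^2$. Thus $J$ multiplies the regular solution of $S^2\psi=s^2\psi$ by a number $B(s)$. For large $u$ and $u'$ the kernel of $J$ tends to $2[2\cosh(u-u')]^{-1/2}$, and $B$ is the Fourier transform of this function:

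$$
B(s)=\frac{|\Gamma(\frac14+\frac{is}2)|^2}{\sqrt\pi}
=B(0)\prod_{n\ge0}\Big[1+\frac{4s^2}{(4n+1)^2}\Big]^{-1}.
$$

Using $B(0)<7.42$ and $4\sum_{n\ge1}(4n+1)^{-2}>0.299$, we obtain

$$
B(s)\le\frac{7.42}{(1+4s^2)(1+0.299s^2)}<\frac{1.575}{s^2+0.45^2}.\tag{10}
$$

The last step holds because $0.072-0.650z+1.883z^2$ has no real root.

Removing $e_0$ changes the number of negative eigenvalues by at most one. By Eq. (10) and the Birman–Schwinger principle, $T$ therefore has at most one more negative eigenvalue than

$$
-\partial_u^2-V,\qquad V=1.575\,\frac{\tanh^2u}{\ln\cosh u}-0.45^2-\tfrac34\,{\rm sech}^2u .\tag{11}
$$

We show that this operator is nonnegative on functions that vanish at $u_0=\frac53+\ln2<2.360$.

For $u<u_0$ we use $w/L\le1-\frac w2-\frac{w^2}{12}-\frac{w^3}{24}$, which holds because all further Taylor coefficients are negative. It gives

$$
V-2\,{\rm sech}^2u\le0.1975+1.175w-0.2625w^2-0.13125w^3<1 .
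$$

The function $\psi=\sin u+\tanh u\cos u$ solves $-\psi''=(1+2\,{\rm sech}^2u)\psi$. It is positive up to the first root of $\tan u=-\tanh u$, which is $2.365>u_0$.

For $u>u_0$ put $z=u-\ln2\le\ln\cosh u$. The positive function $\psi=(z-\frac53)z^{3/4}e^{-0.45z}$ satisfies

$$
-\frac{\psi''}\psi=\frac{1.575}z-0.45^2+\frac3{16z^2}>V .
$$

A positive supersolution exists on each interval, so the operator (11) is nonnegative once the single condition at $u_0$ is imposed. It has at most one negative eigenvalue, and $T$ has exactly two.

### Threshold and continuum

Inequality (10) is strict with a uniform margin. Hence $L-cK$ also has only two negative eigenvalues for $c$ slightly above 2. Suppose that $T$ had a threshold solution, meaning a solution of $TF=0$ with finite $\langle F,LF\rangle$ that need not be normalizable. Together with the two bound states it would span a three-dimensional space on which $L-cK<0$. This is a contradiction.

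Next suppose that $Tf=\lambda f$ with $\lambda>0$ and $f\in L^2$ real. Equip power series $A=\sum_nA_nw^n$ with the norm $\|A\|^2=\sum_nA_n^2/c_n$. Then $Kf=\sqrt{1-w}\,A$ with $A_n=c_n\langle e_n,f\rangle$. For every series $H$ of finite norm,

$$
(H,A)=\int dp\,\sqrt{1-w}\,Hf .
$$

The eigenvalue equation reads $f=2\sqrt{1-w}\,A/(L-\lambda)$. Square integrability forces $A=(w-w_0)U$, where $L(w_0)=\lambda$. Because $1/c_n$ increases and has bounded successive ratios, $U$ and $wU$ have finite norm and $\|wU\|\ge\|U\|$.

Choose $H=(1-w)U$. For $U\ne0$ the right-hand side is

$$
2\int dp\,(1-w)^2U^2\,\frac{w-w_0}{L-\lambda}>0 .
$$

By the Cauchy–Schwarz inequality, the left-hand side is

$$
(1+w_0)(U,wU)-w_0\|U\|^2-\|wU\|^2\le-\big(\|wU\|-\|U\|\big)\big(\|wU\|-w_0\|U\|\big)\le0 .
$$

Hence $U=0$, and $T$ has no positive eigenvalue.

### Proof of Theorem 1

We must control the deeper trimers, whose poles occur in $\tau$ at every larger momentum scale. Put $\hat\tau=\tau/\rho^2$ and $\hat Z=\rho Z\rho$, so that

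$$
g_4=(\rho\varphi)^T(1-\hat\tau\hat Z)^{-1}\hat\tau\,(\rho\varphi).
$$

For small $\eta$ and $x\in\Omega$, the distance from $x+\ell$ to $\Theta\mathbb Z$ is at least $c\min(1,y^2)$. Thus $\hat\tau$ is uniformly bounded. As $\varepsilon\to0$, $\tau$ converges pointwise to $1/(x+\ell)$ if $x$ has a finite limit, and to zero if $|x|\to\infty$.

Let $\tau_>$ be $\tau$ restricted to $y>1$, and let $Z_*$ be the real symmetric kernel (9) with $k=1$. For $y>1$ we have ${\rm Im}(x+\ell)\le-c$. The inequality $|{\rm Im}\tan z|\ge\tanh|{\rm Im}\,z|$ then gives ${\rm Im}\,\tau^{-1}\le-c'$ there. Consequently $1-\tau_>Z_*$ has a uniformly bounded inverse, which converges strongly. This step covers all deeper trimers at once.

Now write

$$
1-\hat\tau\hat Z=(1-\tau_>Z_*)-\big[\hat\tau\,1_{y\le1}\hat Z_0+\tau_>(\hat Z_0-Z_*)\big]-\hat\tau(\hat Z-\hat Z_0).
$$

The last term vanishes in norm by the lemma. By Eq. (9), both $1_{y\le1}\hat Z_0$ and $\hat Z_0-Z_*$ are Hilbert–Schmidt. A strongly convergent operator times a fixed compact operator converges in norm. Therefore

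$$
\mathcal F=(1-\tau_>Z_*)^{-1}(1-\hat\tau\hat Z)
$$

converges in norm, uniformly on $\Omega$, to the identity plus a compact operator. The limit tends to the identity as $|x|\to\infty$.

Complex scaling leaves real singular points unchanged [15]. On the real axis, the limit of $\mathcal F$ thus fails to be invertible only if $-x$ is an eigenvalue of $T$, or if $x=0$ and there is a threshold solution. By the two preceding sections this happens only at $x_1$ and $x_2$. By continuity the same holds throughout $\Omega$ for small $\eta$.

The operator Rouché theorem [19] states that the number of singular points of an analytic Fredholm family inside a circle, counted with multiplicity, is stable under small norm perturbations. For small $\varepsilon$ there is therefore exactly one simple pole near each $x_j$, and no other pole in $\Omega$.

The poles, residues and regular part of $g_4$ all converge. Hence $(g_4-i\beta)/(g_4+i\beta)$ converges uniformly along the real axis. The limiting coupling has three properties:

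- It vanishes as $x\to\pm\infty$.
- It is continuous and bounded for $x\le0$.
- It is real for $x>0$, with simple poles of positive residue at $x_1$ and $x_2$.

Choose $\beta$ larger than the bound for $x\le0$. The ratio then avoids zero and meets the positive real axis only at the two poles, each time counterclockwise. Its winding number is 2, and uniform convergence gives $\nu_4=2$ for small $\varepsilon$. Finally, $g_3=\frac{s_0}2\cot(s_0x/2)$ gives $\nu_3=1$. ∎

### Proof of Theorem 2

After rescaling each momentum by its reduced mass $\mu_i$, the kinetic energy is $H_0$ with $\varepsilon$ replaced by $\varepsilon_{ij}=\sqrt{\mu_i\mu_j}/M$. The exchange-even amplitude of each pair has the form (3), with its own $s_{ij}$ and $\kappa_{ij}$. The exchange-odd amplitude is $-Y(1+Y)^{-1}$. It has no pole, obeys Eq. (8), and is included in $\bar t$.

The lemma then carries over with one component for each face and edge of the octant. Each edge receives $KF/2$ from each of the other two. For one $AA$ edge and two equivalent $AB$ edges this gives Eq. (7). The convergence argument also carries over, since it used only the boundedness and pointwise limit of $\tau$ and the sign of ${\rm Im}\,\tau^{-1}$. On the displaced part of the path the limit is invertible because $T_\Delta$ is self-adjoint.

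It remains to find the number $n(\Delta)$ of negative eigenvalues of $T_\Delta$. At $\Delta=0$ the operator is equivalent to $T\oplus(L+K)$, so $n(0)=2$. The eigenvalues increase strictly with $\Delta$, because $K$ is injective and so no solution has a vanishing second component. Thus $n$ is nonincreasing.

On vectors $(f,\sqrt2f)/\sqrt3$, the quadratic form of $T_\Delta$ is that of $T+2\Delta/3$. Since $x_2>0.75$, we have $n=2$ for $\Delta\le1.125$.

For any $\Delta$, take as first component a bump of unit area shrinking to $p=0$, and as second component $\delta\,e_0$. The quadratic form tends to $-2\sqrt2\pi\delta+O(\delta^2)$, which is negative for small $\delta>0$. Hence $n\ge1$.

For large $\Delta$, the Cauchy–Schwarz inequality gives

$$
T_\Delta\ge\big(L-\tfrac47K\big)\oplus\big(L+\Delta-\tfrac92K\big).
$$

Schur's test with $|p|^{-1/2}$ gives $\|K\|\le B(0)$, so the second block is positive for $\Delta\ge33.4$. For the first block, the coefficient $1.575$ in Eq. (11) becomes $0.45$. Since $\tanh^2u/\ln\cosh u\le2/u$, the comparison operator is bounded below by the hydrogen operator $-\partial_u^2-0.9/u+0.45^2\ge0$. Thus $n=1$ for $\Delta\ge33.4$, and $n$ drops from 2 to 1 at a unique $\Delta_c$.

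Finally, there is no threshold solution for $\Delta\ne\Delta_c$. Below $\Delta_c$, such a solution would give $T_0$ a third nonpositive direction, which we have excluded. Above $\Delta_c$, it would imply $n(\Delta')=2$ for some $\Delta'>\Delta_c$. The pole count and winding argument of Theorem 1 now give $\nu_4=n(\Delta)$. ∎
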